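\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\su}{\subset}
\newcommand{\HN}{\mathcal{HN}}
\newcommand{\HM}{\mathcal{HM}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Haar null and Haar meager sets without invariant metrics]{Haar null and Haar meager sets in groups without an invariant metric}
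\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Haar null and Haar meager ideals of Polish groups that need not have a two-sided invariant metric. We prove that compact sets belong to both ideals in every Polish group with no complete left invariant metric, and in every non-locally compact closed subgroup of $S_\infty$. We also show in $ZFC$ that both ideals have additivity $\om_1$, cofinality $\mathfrak c$, and no base of bounded Borel rank, for three large classes of groups. These classes contain all non-locally compact closed subgroups of $S_\infty$, the unitary group of $\ell_2$, the group of measure preserving transformations, the isometry group of the Urysohn space, and the homeomorphism and diffeomorphism groups of compact manifolds. For automorphism groups of countable structures this completely settles Mycielski's problem on $G_\delta$ hulls, and a question of Dole\v zal, Rmoutil, Vejnar and Vlas\'ak on compact sets.
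\end{abstract}

\maketitle

\section{Introduction}

To speak about almost every permutation, unitary operator or homeomorphism, one needs a notion of negligible set in a group that has no Haar measure. The standard notion is due to J.~P.~R.~Christensen \cite{Ch}. Its counterpart for Baire category is due to U.~B.~Darji \cite{Da}, see also \cite{DRVV}.

\begin{definition}
Let $G$ be a Polish group. A Borel set $B\su G$ is \emph{Haar null} if some Borel probability measure on $G$ vanishes on all translates $gBh$ ($g,h\in G$). It is \emph{Haar meager} if there is a continuous map $f$ from a non-empty compact metric space to $G$ for which all the sets $f^{-1}(gBh)$ are meager. The measure or the map is called a \emph{witness}. Subsets of such Borel sets are called Haar null (resp.\ Haar meager) as well, and the two families are denoted by $\HN(G)$ and $\HM(G)$. If $B$ is only required to be universally measurable in the first definition, we get the \emph{generalized Haar null} sets.
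\end{definition}

Both families are proper $\sigma$-ideals. In a locally compact group they are the sets of Haar measure zero and the meager sets. The survey \cite{EN} contains these facts and many applications.

\begin{definition}
The \emph{additivity} $\add(\mathcal I)$ of a $\sigma$-ideal $\mathcal I$ is the least number of members of $\mathcal I$ whose union is not in $\mathcal I$. The \emph{cofinality} $\cof(\mathcal I)$ is the least size of a subfamily that contains a superset of each member of $\mathcal I$.
\end{definition}

A Polish group is \emph{TSI} if it has a compatible two-sided invariant metric, and \emph{CLI} if it has a compatible complete left invariant metric. It is \emph{non-archimedean} if its open subgroups form a base at the identity. Up to isomorphism, the non-archimedean Polish groups are the closed subgroups of $S_\infty$, that is, the automorphism groups of countable structures.

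\bigskip
Here is what was known. J.~Mycielski \cite{My} asked whether every Haar null set has a $G_\delta$ Haar null superset. Building on work of S.~Solecki \cite{So}, M.~Elekes and Z.~Vidny\'anszky \cite{EV} showed that in a non-locally compact abelian Polish group no fixed Borel class provides such hulls, and deduced that $\add(\HN(G))=\om_1$. They remarked that their results extend to TSI groups, and asked about the general case \cite[Question 5.4]{EV}. M.~Dole\v zal and V.~Vlas\'ak \cite{DV} proved the Haar meager analogue for abelian groups. M.~Elekes and M.~Po\'or \cite{EP} then proved that
\[
\cof(\HN(G))=\cof(\HM(G))=\mathfrak c
\]
for every non-locally compact TSI group, and they too asked what happens in arbitrary Polish groups \cite[Problem 3.2]{EP}.

Outside the TSI case there is an even more basic question: are the compact subsets of a non-locally compact Polish group small? The category version is \cite[Question 6]{DRVV}. The answer is positive for TSI groups \cite{Do, DV}, and the category version was proved for $S_\infty$ in \cite{DV}.

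The difficulty in all these problems is that the translates $gBh$ involve conjugation, which can distort small sets arbitrarily when there is no invariant metric.

\bigskip
Our first result concerns compact sets.

\begin{theorem}\label{t:compact}
Let $G$ be a Polish group. Suppose that
\begin{enumerate}
\item[(a)] $G$ is not CLI, or
\item[(b)] $G$ is non-archimedean and not locally compact.
\end{enumerate}
Then every compact subset of $G$ is Haar null and Haar meager.
\end{theorem}

For the second result we introduce two classes of groups. Throughout the paper, \emph{neighborhood} means symmetric open neighborhood of the identity $e$.

\begin{definition}\label{d:classes}
A Polish group $G$ is \emph{wide} if it has a neighborhood $U_0$ with the following property. For every neighborhood $W$ there is a neighborhood $V$ such that $W\not\su (FV)^8$ for every finite $F\su U_0$.

We call $G$ \emph{flexible} if it acts continuously by isometries on a metric space $(X,d)$ that is not totally bounded, and there is $c\in(0,1]$ with the following property. For every neighborhood $W$ and every $\eps>0$ there is a non-empty finite $A\su X$ such that for all finite $P,B\su X$ some $w\in W$ satisfies
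\begin{equation}\label{e:flex}
\min\{d(wp,B),\,d(w^{-1}p,B)\}\ \ge\ c\cdot d(p,A)-\eps\qquad(p\in P).
\end{equation}
\end{definition}

Sets of the form $(FV)^k$ are familiar from C.~Rosendal's description of coarsely bounded sets \cite{Ro}.

\begin{theorem}\label{t:main}
Let $G$ be a non-locally compact Polish group that is non-archimedean, wide or flexible. Then the following hold.
\begin{enumerate}
\item For every $1\le\xi<\om_1$ there is a Borel set in $\HN(G)\cap\HM(G)$ none of whose $\mathbf\Pi^0_\xi$ supersets is Haar null or Haar meager.
\item There is a coanalytic generalized Haar null set that is not Haar null.
\item We have
\[
\begin{array}{lllll}
\add(\HN(G))&=&\add(\HM(G))&=&\om_1,\\
\cof(\HN(G))&=&\cof(\HM(G))&=&\mathfrak c.
\end{array}
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:examples}
The conclusions of Theorem \ref{t:main} hold for the following groups, where $M$ is a compact connected manifold of positive dimension.
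\begin{enumerate}
\item[(a)] All non-locally compact closed subgroups of $S_\infty$.
\item[(b)] All non-locally compact TSI Polish groups, all separable infinite dimensional Banach--Lie groups, and $\Diff^\infty(M)$ for smooth $M$.
\item[(c)] The unitary group $U(\ell_2)$, the group $\Aut([0,1],\lambda)$ of measure preserving transformations, the isometry group $\Iso(\mathbb U)$ of the Urysohn space, and $\Homeo(M)$.
\end{enumerate}
\end{corollary}

In locally compact groups null sets have $G_\delta$ hulls, meager sets have $F_\sigma$ hulls, and compact sets with non-empty interior are not small. So the two theorems give a complete answer for automorphism groups.

\begin{corollary}
For a closed subgroup $G$ of $S_\infty$ the following are equivalent.
\begin{enumerate}
\item $G$ is locally compact.
\item Every Haar null set has a $G_\delta$ Haar null superset.
\item Every Haar meager set has an $F_\sigma$ Haar meager superset.
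\item Some compact set is not Haar null.
\item Some compact set is not Haar meager.
\end{enumerate}
\end{corollary}

\begin{remark}
We do not settle either problem for all Polish groups. The remaining cases are listed in Section \ref{s:open}.
\end{remark}

As in \cite{So, EV, EP}, the proof of Theorem \ref{t:main} translates compact sets apart along a tree. In those papers the translates are kept at a distance from each other in an invariant metric. We arrange instead that no four of them contain a solution of $x_1x_2^{-1}x_3x_4^{-1}=e$. This condition is unaffected by two-sided translations in every group.

\section{Proofs}

We fix a compatible complete metric $\rho$ on $G$. The following standard facts will be used.

\begin{enumerate}
\item[(F1)] A witness measure can be chosen to be supported by a compact subset of any given neighborhood \cite{EN}. A witness function can be chosen to have domain $2^\om$ \cite[Proposition 3]{DV}. After restricting it to a basic clopen set and translating, its range lies in any given neighborhood.
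\item[(F2)] A closed Haar null set is Haar meager. Indeed, its translates are nowhere dense in the support of a compactly supported witness measure.
\item[(F3)] A sequence $(g_n)$ is \emph{left Cauchy} if $g_n^{-1}g_m\to e$, and \emph{right Cauchy} if $g_mg_n^{-1}\to e$, as $m,n\to\infty$. A sequence with both properties converges. The group is CLI iff all left Cauchy sequences converge, iff all right Cauchy sequences converge \cite[Chapter 2]{Ga}.
\item[(F4)] (Neumann's lemma \cite{Ne}.) If a group acts on a set, $P$ and $B$ are finite subsets, and every point of $P$ has an infinite orbit, then $wP\cap B=\emptyset$ for some element $w$ of the group.
\end{enumerate}

If $G$ is non-archimedean, we fix a base $G=W_0\supset W_1\supset\cdots$ of open subgroups. The \emph{coset action} is the action of $G$ on the disjoint union of the countable sets $G/W_n$. An open subgroup all of whose orbits in this action are finite is compact.

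\subsection{Compact sets}

In this subsection $K\su G$ is a compact set that is not Haar null. We show that $G$ is CLI, and that $G$ is locally compact if it is non-archimedean. By (F2) this proves Theorem \ref{t:compact}.

\begin{lemma}\label{l:catch}
For every neighborhood $U$ and $\eps>0$ there are a neighborhood $W$ and a finite $F\su G$ such that every Borel probability measure $\mu$ on $W$ satisfies $\mu(gKh)>1-\eps$ for some $g\in UF$ and $h\in G$.
\end{lemma}

\begin{proof}
Suppose not, and let $F_0\su F_1\su\cdots$ be finite sets with dense union. By inner regularity there are probability measures $\mu_n$, with compact supports as close to $e$ as we wish, such that
\[
\mu_n(gKh)\le 1-\eps/2\qquad(g\in UF_n,\ h\in G).
\]
Choose them recursively so that the product $z_0z_1z_2\cdots$ converges uniformly when each $z_n$ ranges over the support of $\mu_n$. Let the $z_n$ be independent with distributions $\mu_n$. As $K$ is not Haar null, there are $g,h$ for which the event $A=\{z_0z_1\cdots\in gKh\}$ has positive probability. By L\'evy's zero-one law there is a point $z$ with $\PP(A\mid z_0,\dots,z_{n-1})\to1$.

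Put $a_n=z_0\cdots z_{n-1}$. The sequence $a_n^{-1}g$ converges, and the open sets $UF_n$ increase to $G$, so $a_n^{-1}g\in UF_n$ for large $n$. But $\PP(A\mid z_0,\dots,z_{n-1})$ is an average of numbers of the form $\mu_n(a_n^{-1}gKhb^{-1})$, so it is at most $1-\eps/2$ for large $n$. This is a contradiction.
\end{proof}

The idea behind part (a) is that a divergent Cauchy sequence produces small elements whose short products form arbitrarily large separated sets. These sets cannot all be conjugated into small powers of $K\cup K^{-1}$.

\begin{proof}[Proof of Theorem \ref{t:compact}(a)]
Suppose that $(g_n)$ is a divergent right Cauchy sequence. By (F3) it has no left Cauchy subsequence. So after passing to a subsequence there is a neighborhood $V$ with
\begin{equation}\label{e:sep}
g_n^{-1}g_m\notin V\qquad(m\ne n).
\end{equation}
Let $W$ be given by Lemma \ref{l:catch} for $U=G$ and $\eps=1/100$. Fix a base of neighborhoods $V_k$ with $V_0^6\su W$ and $V_{k+1}^2\su V_k$. Choose $n_0<n_1<\cdots$ so that $g_mg_n^{-1}\in V_k$ whenever $m,n\ge n_k$. Let $L=K\cup K^{-1}\cup\{e\}$, and let $N_k$ be such that the compact set $L^{4(k+1)^2}$ is covered by $N_k$ left translates of $V_k$. Put
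\[
u_k=g_{n_{k+1}}g_{n_k}^{-1},\qquad F_k=\{g_mg_{n_k}^{-1}: n_k<m\le n_k+2N_k\}.
\]
Let $\nu_k$ be the average of three measures: the point masses at $e$ and at $u_k$, and the uniform distribution on $F_k$. Its support is a finite subset of $V_k$. Let $z_k$ be independent with distributions $\nu_k$.

The product of all the $z_k$ may diverge, so we split it in two. Partition $\om$ into consecutive finite intervals $T_0,T_1,\dots$, and put $I=\bigcup_jT_{2j+1}=\{i_0<i_1<\cdots\}$ and $J=\bigcup_jT_{2j}=\{j_0<j_1<\cdots\}$. Consider
\[
x'=\cdots z_{i_2}z_{i_1}z_{i_0},\qquad x''=z_{j_0}z_{j_1}z_{j_2}\cdots.
\]
In either product there are only finitely many possible partial products $p$ using indices up to the end of $T_j$. We choose $T_{j+1}$ so long that for $m=\min T_{j+2}$ all the sets $pV_m^3$ and $V_m^3p$ have $\rho$-diameter less than $2^{-j}$. Then both products converge uniformly, and $x'x''\in V_0^6\su W$. Hence there are $g,h$ such that the event $A=\{x'x''\in gKh\}$ has probability greater than $99/100$.

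Apply Doob's maximal inequality to the complement of $A$, once for each of two filtrations. Since $\frac{12}{100}+\frac{12}{100}+\frac1{100}<1$, we find a point $z\in A$ such that for all $k$
\begin{equation}\label{e:doob}
\PP\bigl(A\mid z_i: i\in I\text{ or }i<k\bigr)>\tfrac{11}{12},\qquad
\PP\bigl(A\mid z_i: i\in J\text{ or }i<k\bigr)>\tfrac{11}{12}.
\end{equation}
Here the conditional probabilities are the product measures of the corresponding sections of $A$. From now on $z$, $x'$ and $x''$ are fixed.

Let $k\in J$. Call $y$ in the support of $\nu_k$ \emph{$k$-good} if $A$ has conditional probability greater than $1/2$, given that the $k$-th coordinate is $y$ and that the coordinates in $I$ and those below $k$ agree with $z$. For $k\in I$ make the same definition with $J$ in place of $I$. By \eqref{e:doob}, $z_k$ is $k$-good, and the elements that are not $k$-good have $\nu_k$-measure less than $1/6$. Therefore $e$, $u_k$, and more than $N_k$ elements of $F_k$ are $k$-good.

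Put $\gamma=(x')^{-1}g$. We claim that
\begin{equation}\label{e:good}
\gamma^{-1}y\gamma\in L^{4k+4}\qquad\text{for every $k$ and every $k$-good $y$.}
\end{equation}
First let $k\in J$, and let $a_k$ be the partial product of $x''$ over the indices below $k$. As both $y$ and $e$ are $k$-good, there is a common tail $b$ with $x'a_kyb\in gKh$ and $x'a_kb\in gKh$. Multiplying the first element by the inverse of the second gives
\[
\gamma^{-1}a_kya_k^{-1}\gamma\in L^2.
\]
This applies to $y=z_k$, and $a_kz_k=(a_kz_ka_k^{-1})a_k$. So $\gamma^{-1}a_k\gamma\in L^{2k}$ by induction on $k\in J$, and hence $\gamma^{-1}y\gamma\in L^{4k+2}$. For $k\in I$ the mirror image of this argument gives $\gamma_1^{-1}y\gamma_1\in L^{4k+2}$, where $\gamma_1=x''h^{-1}$. Since $z\in A$, we have $\gamma^{-1}\gamma_1=g^{-1}x'x''h^{-1}\in K$, and \eqref{e:good} follows.

If $y=g_mg_{n_k}^{-1}\in F_k$, then $yu_{k-1}\cdots u_0=g_mg_{n_0}^{-1}$. By \eqref{e:good}, more than $N_k$ of the elements $\gamma^{-1}g_mg_{n_0}^{-1}\gamma$ lie in $L^{4(k+1)^2}$. Two of them lie in the same left translate of $V_k$. So with $f=g_{n_0}^{-1}\gamma$ there are $m\neq m'$ such that $g_m^{-1}g_{m'}\in fV_k^2f^{-1}$. As $f$ does not depend on $k$, this contradicts \eqref{e:sep} for large $k$.
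\end{proof}

For the rest of the subsection $G$ is non-archimedean. By what we have just proved it is also CLI.

\begin{lemma}\label{l:star}
For every open subgroup $U$ there are an open subgroup $U^*\su U$ and a compact set $K_U\su U$ such that every Borel probability measure $\mu$ on $U^*$ satisfies $\mu(uK_Uu^{-1})>1/2$ for some $u\in U$.
\end{lemma}

\begin{proof}
Take $W$ and $F$ from Lemma \ref{l:catch} with $\eps=1/4$. Choose an open subgroup $U^*\su U\cap W$, and let $K_U=U\cap FKK^{-1}F^{-1}$. Applying Lemma \ref{l:catch} to the average of $\mu$ and the point mass at $e$, we get $g\in UF$ and $h$ with $e\in gKh$ and $\mu(gKh)>1/2$. It remains to note that $gKh\su gKh(gKh)^{-1}=gKK^{-1}g^{-1}$.
\end{proof}

We write $U^{**}$ for $(U^*)^*$.

\begin{lemma}\label{l:orbits}
Let an open subgroup $U$ act continuously on a countable discrete set $Y$. If some open subgroup $H\su U$ has only finite orbits on $Y$, then so does $U^{**}$.
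\end{lemma}

\begin{proof}
Let $\pi:U\to\Sym(Y)$ be the action and let $N$ be its kernel.

We first show that $U/N$ is locally compact. Let $H^*=H_0\supset H_1\supset\cdots$ be a base of open subgroups, and let $C_n$ be the closure of $\pi(H_n)$, which is a compact group. Suppose that $K_H$ is covered by $m_n$ left cosets of $H_n$ in $H$. Let $\pi_0$ be the action of $H$ on a finite $H$-invariant subset of $Y$. Apply Lemma \ref{l:star} to a measure on $H_0$ whose image is uniform on $\pi_0(H_0)$. We get
\[
|\pi_0(H_0)|\le 2|\pi_0(K_H)|\le 2m_n|\pi_0(H_n)|.
\]
The finite subset was arbitrary, so $[C_0:C_n]\le 2m_n$. Thus every $C_n$ is open in $C_0$, and therefore $C_n=\pi(H_n)C_{n+1}$. Given $\sigma\in C_0$, we can now choose $w_n\in H_n$ with $\sigma\in\pi(w_0\cdots w_n)C_{n+1}$ for all $n$. The sequence $w_0\cdots w_n$ is left Cauchy, so it has a limit $w\in H_0$, and $\pi(w)=\sigma$. Hence $\pi(H_0)=C_0$. By the open mapping theorem $H_0/(H_0\cap N)$ is compact, so $U/N$ has a compact open subgroup.

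Let $\theta:U\to U/N$ be the quotient map. Let $\lambda$ be a left Haar measure on $U/N$ and let $\Delta$ be the modular function. By Lemma \ref{l:star}, applied to point masses, every element of $U^*$ is conjugate in $U$ to an element of $K_U$. So the homomorphism $\Delta\circ\theta$ is bounded on the subgroup $U^*$, and hence trivial there. This means that conjugation by elements of $\theta(U^*)$ preserves $\lambda$.

Let $E\su\theta(U^{**})$ be a compact set of positive measure. Using a Borel section, lift the normalized restriction of $\lambda$ to $E$ to a measure on $U^{**}$. Lemma \ref{l:star} for $U^*$ then yields $\lambda(E)\le 2\lambda(\theta(K_{U^*}))$. So the open subgroup $\theta(U^{**})$ has finite Haar measure, and is therefore compact. Its orbits on $Y$ are finite.
\end{proof}

The last step is in the spirit of Malicki's description of the CLI subgroups of $S_\infty$ by well-founded trees of orbits \cite{Ma}.

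\begin{proof}[Proof of Theorem \ref{t:compact}(b)]
Let $U_0=G$ and $U_{k+1}=U_k^{**}\cap W_k$, and consider the coset action. By Lemma \ref{l:orbits}, if $U_{k+1}p$ is infinite then $U_{k+2}$ has an infinite orbit in $U_kp$. Suppose that $G$ is not locally compact. Then $U_1p_0$ is infinite for some $p_0$. So we can choose $u_k\in U_k$ such that, with $p_{k+1}=u_kp_k$, every orbit $U_{k+1}p_k$ is infinite. The sequence $u_k\cdots u_0$ is right Cauchy, so it converges to some $g$. For large $k$ we have $p_k=gp_0$, and $U_{k+1}$ fixes this point. This is a contradiction.
\end{proof}

\subsection{Hulls, additivity and cofinality}

We turn to Theorem \ref{t:main}. The key role is played by the equation
\begin{equation}\label{e:rect}
x_1x_2^{-1}x_3x_4^{-1}=e.
\end{equation}
It is preserved when every $x_i$ is replaced by $gx_ih$. It is also preserved by the permutations $(12)(34)$, $(13)(24)$ and $(14)(23)$ of the indices. A set is \emph{Sidon} if it contains no four distinct elements satisfying \eqref{e:rect}.

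\begin{definition}
A \emph{Sidon system} in $G$ consists of a neighborhood $U$, a Polish space $\Sigma$, a Borel set $C\su\Sigma\times G$ with sections $C_\al$, continuous maps $\al\mapsto g_\al$ and $\al\mapsto h_\al$ from $\Sigma$ to $G$, and a continuous map $\kappa:\Sigma\to2^\om$, such that the following hold.
\begin{enumerate}
\item[(S1)] For every compact $K\su U$ there is a continuous $a:2^\om\to\Sigma$ such that $\kappa(a(z))=z$ and $K\su C_{a(z)}$ for all $z$.
\item[(S2)] If $\al_1,\dots,\al_4$ are distinct and $x_i\in g_{\al_i}C_{\al_i}h_{\al_i}^{-1}$, then \eqref{e:rect} fails.
\end{enumerate}
\end{definition}

Theorem \ref{t:main} is the combination of the two theorems below.

\begin{theorem}\label{t:exists}
Every non-locally compact Polish group that is non-archimedean, wide or flexible has a Sidon system.
\end{theorem}

\begin{theorem}\label{t:implies}
The conclusions of Theorem \ref{t:main} hold in every non-discrete Polish group that has a Sidon system.
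\end{theorem}

We begin with Theorem \ref{t:implies}, the easier of the two. It rests on the familiar fact that large subsets of a product contain rectangles.

\begin{lemma}\label{l:sidon}
In a non-discrete Polish group every Borel Sidon set is Haar null and Haar meager, and every universally measurable Sidon set is generalized Haar null.
\end{lemma}

\begin{proof}
Choose elements $c_n\ne e$ tending to $e$ so fast that $f(z)=c_0^{z_0}c_1^{z_1}\cdots$ defines a continuous injection $f:2^\om\to G$. Let $E$ be a set as in the statement, and let $A=f^{-1}(gEh)$. Suppose that $A$ has positive coin-tossing measure, or that it is Borel and non-meager. Then for some $s\in2^{<\om}$ it has relative measure greater than $1/2$, or is comeager, in the cylinder of $s$. So there are $z\ne z'$ such that the concatenations $s0z$, $s1z$, $s1z'$, $s0z'$ all lie in $A$. Their images are distinct and have the form $ab$, $a'b$, $a'b'$, $ab'$, so they satisfy \eqref{e:rect}. This is impossible, since $gEh$ is Sidon.
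\end{proof}

\begin{proof}[Proof of Theorem \ref{t:implies}]
Put $\Psi(\al,k)=g_\al kh_\al^{-1}$. By (S2), $\Psi$ is at most three-to-one on $C$. By the Lusin--Novikov theorem \cite[18.10]{Ke}, $C$ is a countable union of Borel sets on which $\Psi$ is injective. Hence $\Psi$ maps Borel (resp.\ coanalytic) subsets of $C$ to Borel (resp.\ coanalytic) sets. Again by (S2), if $R\su C$ is the graph of a partial function on $\Sigma$, then $\Psi(R)$ is Sidon.

\smallskip
\emph{Hulls.} We use the diagonal argument of \cite{EV, DV}. Let $m$ range over the standard Borel space consisting of the Borel probability measures on $G$ and the continuous maps $2^\om\to G$. Let $\mathcal I_m$ be the $\sigma$-ideal of $m$-null sets, or of sets with meager preimage under $m$, respectively. If the sets $S_\al$ are the sections of a Borel set, then the relation $S_\al\in\mathcal I_m$ is Borel in $(\al,m)$ \cite[16.1, 17.25]{Ke}. Fix a Borel surjection $y\mapsto m(y)$ from $2^\om$ onto this space. Identify $2^\om$ with $2^\om\times2^\om$, and write $\kappa(\al)=(y_\al,z_\al)$.

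Let $Y\su2^\om\times(2^\om\times G)$ be a $\mathbf\Sigma^0_\xi$ set whose sections $Y_z$ are all the $\mathbf\Sigma^0_\xi$ subsets of $2^\om\times G$. Define the Borel sets
\[
S=\{(\al,k)\in C:(z_\al,z_\al,k)\in Y\},\qquad \Sigma'=\{\al:S_\al\notin\mathcal I_{m(y_\al)}\}.
\]
By the uniformization theorem for Borel sets with large sections \cite[18.6]{Ke}, there is a Borel function on $\Sigma'$ whose graph $R$ is contained in $S$. Then $E_\xi=\Psi(R)$ is a Borel Sidon set, so it lies in both ideals by Lemma \ref{l:sidon}.

Suppose that a $\mathbf\Pi^0_\xi$ set $B\supset E_\xi$ is Haar null or Haar meager. By (F1) it has a witness $m(y)$ whose support or range is a compact set $K\su U$. Let $a$ be given by (S1) for $K$. The set
\[
\{(z,k):\Psi(a(y,z),k)\notin B\}
\]
is $\mathbf\Sigma^0_\xi$, so it equals $Y_{z_0}$ for some $z_0$. For $\al=a(y,z_0)$ we have $S_\al=C_\al\setminus g_\al^{-1}Bh_\al$ and $K\su C_\al$, so $\al\in\Sigma'$. If $(\al,k)\in R$ then $\Psi(\al,k)\in E_\xi\setminus B$, a contradiction. This proves (1).

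For (2), let $Y$ be a universal coanalytic set instead, and let $R$ be a coanalytic uniformization of $S$ \cite[36.14]{Ke}. Then $\Psi(R)$ is coanalytic and Sidon, hence generalized Haar null. The same argument shows that it has no Borel Haar null superset.

\smallskip
\emph{Additivity.} By (1), no Borel superset of $\bigcup_{\xi<\om_1}E_\xi$ is Haar null or Haar meager.

\smallskip
\emph{Cofinality.} Here we follow the counting argument of \cite{EP}. Let $z\mapsto R^z$ be a Borel surjection from $2^\om$ onto the space of compact subsets of $2^\om\times G$. For $x\in2^\om$ put
\[
\varphi(x)=\{\Psi(\al,k):(\al,k)\in C\text{ and the $x$-section of $R^{\kappa(\al)}$ is }\{k\}\}.
\]
The condition after the colon is Borel in $(x,\al,k)$. So each $\varphi(x)$ is a Borel Sidon set, and for every Borel $B\su G$ the set $N(B)=\{x:\varphi(x)\su B\}$ is coanalytic.

Suppose that $N(B)$ contains a non-empty perfect set $P$. Given a non-empty compact $K\su U$, choose $z$ so that $R^z$ is the graph of a continuous surjection $P\to K$. By (S1) there is $\al$ with $\kappa(\al)=z$ and $K\su C_\al$. Then
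\[
g_\al Kh_\al^{-1}\su\bigcup_{x\in P}\varphi(x)\su B.
\]
As $K$ was arbitrary, (F1) shows that $B$ is neither Haar null nor Haar meager.

A coanalytic set is a union of $\om_1$ Borel sets. It follows that $|N(B)|\le\om_1$ whenever $B$ is a Borel member of $\mathcal I$, where $\mathcal I$ is either ideal. Since $\varphi(x)\in\mathcal I$ for every $x$, we get $\mathfrak c\le\cof(\mathcal I)\cdot\om_1$. Finally, $\om_1\le\cof(\mathcal I)\le\mathfrak c$, because $\mathcal I$ is a proper $\sigma$-ideal that contains the singletons and has a base of Borel sets.
\end{proof}

\subsection{Construction of Sidon systems}

This subsection proves Theorem \ref{t:exists}. All three cases use the same tree.

Given a neighborhood $U$, fix a countable dense set $D\su U$. A \emph{node} is a finite sequence of pairs $(Q,i)$, where $Q\su D$ is finite and non-empty and $i\in\{0,1\}$. Let $\Sigma$ be the space of infinite sequences of such pairs, which we call \emph{branches}. Let $\kappa(\al)$ be the sequence of second coordinates of $\al$. For a non-empty node $t$, we write $t^-$ for its parent and $Q_t$ for the finite set in its last entry. Fix an ordering $\prec$ of the nodes in type $\om$ in which parents precede their children. The words \emph{earlier} and \emph{later} refer to $\prec$.

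By recursion along $\prec$ we will assign to each node $t$ elements $g_t,h_t\in G$ and a neighborhood $V_t$. Then we put
\[
C_t=\bigcup_{q\in Q_t}(qV_{t^-}\cap V_{t^-}q),\qquad C_\al=\bigcap_{n\ge1}C_{\al|n},\qquad g_\al=\lim_ng_{\al|n},\qquad h_\al=\lim_nh_{\al|n}.
\]
The resulting set $C$ is $G_\delta$. Condition (S1) holds whatever the assignment is. Indeed, let $K\su U$ be compact. For each node $s$ fix a non-empty finite $Q(s)\su D$ with $K\su\bigcup_{q\in Q(s)}(qV_s\cap V_sq)$, and let the $n$-th entry of $a(z)$ be $(Q(a(z)|n),z_n)$.

So in each case we have to ensure (S2), and that the limits exist and are continuous in $\al$.

\subsubsection*{The alternating scheme}
We use this scheme for wide and for non-archimedean groups. Let $W_n$ be a base of neighborhoods with $W_{n+1}^2\su W_n$, and put $V_s=W_{|s|+1}$. At level $n$ we want to be free to translate by any element of $W_n$. In a group that is not CLI this would ruin convergence, so the two sides take turns, and each rests while the other moves.

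Every node $s$ gets integers $l(s)\ne r(s)$ with $\min\{l(s),r(s)\}=|s|$. At the root $l=0$, $r=1$ and $g_\emptyset=h_\emptyset=e$. Let $t$ be a child of $s$ and $n=|s|$. If $l(s)=n$, then $t$ is a \emph{left move}. We choose some $w_t\in W_n$ and put
\[
g_t=g_sw_t,\qquad h_t=h_s,\qquad r(t)=r(s).
\]
If $r(s)>n+1$, we put $l(t)=n+1$. If $r(s)=n+1$, we call $t$ a \emph{switch}, and choose $l(t)>n+1$ so large that $g_tW_{l(t)}^3$ has $\rho$-diameter less than $2^{-n}$. If $r(s)=n$, then $t$ is a \emph{right move}, defined in the same way with $(g,l)$ and $(h,r)$ interchanged.

Every branch contains infinitely many switches of both kinds. The left moves after $s$ on a branch use the sets $W_m$ for a strictly increasing sequence of indices $m\ge l(s)$, and similarly for right moves. Therefore the limits exist, they are continuous in $\al$, and
\begin{equation}\label{e:future}
g_\al\in g_sW_{l(s)}^3,\qquad h_\al\in h_sW_{r(s)}^3\qquad(s\su\al).
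\end{equation}
It remains to choose the $w_t$.

\begin{proof}[Proof of Theorem \ref{t:exists} for wide groups]
Let $U_0$ be as in Definition \ref{d:classes}. Choose $U$ and $W_0$ with $U^2\su U_0$ and $W_0^2\su U$, so that all $g_s$ and $h_s$ will lie in $U$. Choose $W_{n+1}$ so small that $W_n\not\su(FW_{n+1}^4)^8$ for all finite $F\su U_0$.

Let $|t|=n+1$ and $V=W_{n+1}^4$. Let $E\su U$ be a finite symmetric set containing $e$, the elements $g_v,h_v$ for $v\prec t$, and the sets $Q_v$ for non-empty $v\preceq t$. Put $F=E^2$ and choose
\[
w_t\in W_n\setminus(FV)^8.
\]

Suppose that $\al_i$ and $x_i$ violate (S2). Choose $n$ such that the nodes $t_i=\al_i|(n+1)$ are distinct. By the symmetries of \eqref{e:rect} we may assume that $t=t_1$ is the latest of them. Let $s=t^-$, and let $V$ and $F$ be as in the choice of $w_t$. By \eqref{e:future} there are $q_i\in Q_{t_i}$ with $x_i\in g_{t_i}Vq_iVh_{t_i}^{-1}$. If $t$ is a left move, then $x_1=x_4x_3^{-1}x_2$ gives
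\[
w_t\in(g_s^{-1}g_{t_4})V\,q_4V\,(h_{t_4}^{-1}h_{t_3})V\,q_3^{-1}V\,(g_{t_3}^{-1}g_{t_2})V\,q_2V\,(h_{t_2}^{-1}h_s)V\,q_1^{-1}V.
\]
This set is contained in $(FV)^8$, a contradiction. If $t$ is a right move, the same computation applies to $x_1^{-1}=x_2^{-1}x_3x_4^{-1}$.
\end{proof}

This argument is not available in a group like $S_\infty$. There a solution of \eqref{e:rect} gives a $4$-cycle in the coset action, and we break the edge of the cycle that is decided last.

\begin{proof}[Proof of Theorem \ref{t:exists} for non-archimedean groups]
Take $U=G$, and run the alternating scheme with the open subgroups $W_n$. Let $X$ be the underlying set of the coset action. The \emph{depth} of $p\in X$ is
\[
\delta(p)=\min\{n:W_np\text{ is finite}\}.
\]
It is unbounded, because $G$ is not locally compact. The set $\{p:\delta(p)\le n\}$ is $W_n$-invariant.

For a non-empty node $s$ and $b\in X$ put
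\[
\Gamma_s(b)=\{kb:k\in C_s,\ \min\{\delta(b),\delta(kb)\}\le|s|\}.
\]
This set is finite. Indeed, if $n=|s|$ and $k\in qW_n\cap W_nq$, then $kb$ lies in both $qW_nb$ and $W_nqb$. The condition on the depths says that one of these two sets is finite.

Let $R_s$ be the set of pairs $(a,d)\in X^2$ for which there are $b,c\in X$ with
\begin{equation}\label{e:Rs}
b\in W_{r(s)}h_s^{-1}a,\quad c\in C_sb,\quad d\in g_sW_{l(s)}c,\quad \delta(b)\le r(s),\quad\delta(c)\le l(s).
\end{equation}
Given $a$, there are finitely many choices for $b$, then for $c\in\Gamma_s(b)$, and then for $d$. By symmetry each $d$ also arises from only finitely many $a$. So $R_s\cup R_s^{-1}$ is a locally finite graph on $X$. We also fix a point $p_s$ with $\delta(h_s^{-1}p_s)>r(s)$.

\smallskip
\emph{The choice of $w_t$.} Consider the graph $\bigcup_v(R_v\cup R_v^{-1})$, where $v$ ranges over the non-empty nodes earlier than $t$. Let $Z_t$ be the finite set of vertices within distance $3$ of one of the corresponding points $p_v$. Let $s=t^-$ and $n=|s|$, and suppose that $t$ is a left move. Define the finite sets
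\begin{align*}
P_0&=\bigcup\{\Gamma_t(b):b\in W_{r(s)}h_s^{-1}Z_t,\ \delta(b)\le r(s)\},\\
P_1&=P_0\cup\bigcup\{W_{n+1}c:c\in P_0,\ \delta(c)\le n+1\},\\
P&=\{c\in P_1:\delta(c)>n\}.
\end{align*}
They do not depend on $w_t$. By (F4) we can choose $w_t\in W_n$ with
\begin{equation}\label{e:avoid}
g_sw_tP\cap Z_t=\emptyset.
\end{equation}
If $t$ is a switch, we also take $l(t)$ so large that $W_{l(t)}$ fixes $P_0$ pointwise. Right moves are treated symmetrically: interchange $(g,l)$ with $(h,r)$, and replace $C_t$ by $C_t^{-1}$.

\smallskip
\emph{Verification of \textup{(S2)}.} Let $x=g_\al kh_\al^{-1}$ with $k\in C_\al$, and let $a\in X$. These data determine a \emph{step} from $a$ to $d=xa$, with intermediate points $b=h_\al^{-1}a$ and $c=kb$. The step is \emph{settled} at a non-empty node $s\su\al$ if $\delta(b)\le r(s)$ and $\delta(c)\le l(s)$. Every step is settled at some node, and then $(a,d)\in R_s$ by \eqref{e:future} and \eqref{e:Rs}.

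Suppose that $\al_i$ and $x_i$ violate (S2). Choose a node $v\su\al_1$ that is later than each $\al_i|1$ and later than every node lying on two of the four branches. Put $p=p_v$ and $p'=x_3^{-1}x_2p$. By \eqref{e:rect} we have $x_4p'=x_1p$. So the steps of $x_1$ and $x_2$ from $p$, and the steps of $x_3$ and $x_4$ from $p'$, form a closed walk of length $4$.

Let $t_i\su\al_i$ be the first node at which the step of $x_i$ is settled, and let $t$ be the latest of the $t_i$. By the choice of $p_v$ and \eqref{e:future}, the step of $x_1$ is not settled at $v$ or at an initial segment of $v$. Hence $t\succ v$. It follows that $|t|\ge2$, and that the other three nodes $t_i$ are strictly earlier than $t$. Their three steps connect all vertices of the walk to $p_v$, so all these vertices lie in $Z_t$.

By symmetry we may assume that $t$ is a left move. Let $s=t^-$ and $n=|s|$, and let $a,b,c,d$ be the points of the step first settled at $t$. This step is not settled at $s$, and $r(t)=r(s)$. So $\delta(b)\le r(s)$ and $n<\delta(c)\le l(t)$. As $a\in Z_t$ and $c\in\Gamma_t(b)$, we have $c\in P_0$. By \eqref{e:future}, $d=g_sw_tuc$ for some $u\in W_{l(t)}$. If $t$ is a switch then $uc=c$. Otherwise $l(t)=\delta(c)=n+1$. In both cases $uc\in P$. As $d\in Z_t$, this contradicts \eqref{e:avoid}.
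\end{proof}

For flexible groups we use a form of the ping-pong argument. Each branch sends the points produced by other branches far away from everything seen before.

\begin{proof}[Proof of Theorem \ref{t:exists} for flexible groups]
Take $U=G$, and let $(X,d)$ and $c$ be as in Definition \ref{d:classes}. Fix $r_0>0$ such that for every finite $B\su X$ there is a point $p$ with $d(p,B)\ge r_0$. Put $r_j=(c/2)^jr_0$ and $\eps=r_8/20$. Then
\begin{equation}\label{e:radii}
cr_j-2\eps\ge r_{j+1}\qquad(j<8).
\end{equation}

Call a node \emph{even} or \emph{odd} according to its length. Only even nodes will change $g$, and only odd nodes will change $h$. Each node $t$ also gets a neighborhood $W_t$, a finite set $A_t$ provided by flexibility for $W_t$ and $\eps$, and finite subsets $I_t^0,\dots,I_t^7$ and $P_t^0,\dots,P_t^8$ of $X$. Put
\[
B_t=\bigcup_{v\prec t}\bigl(g_vA_v\cup h_vA_v\cup P_v^0\bigr).
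\]
We maintain the following conditions, where the distance from the empty set is infinite.
\begin{enumerate}
\item[(i)] If $j$ is even, then $d(P_t^j,B_t)\ge r_j$.
\item[(ii)] If $j$ is odd, $t$ is non-empty and $k\in C_t$, then $d(k^{-1}P_t^j,A_{t^-})\ge r_j$ for even $t$, and $d(kP_t^j,A_{t^-})\ge r_j$ for odd $t$.
\end{enumerate}

Once $g_t$, $h_t$ and the sets $I_t^j$, $P_t^j$ are defined, the neighborhoods are always chosen as follows. Let $Y_t$ be the union of all $I_v^j$ and $P_v^j$ with $v\preceq t$. Take $W_t$ so small that each $w\in W_t$ moves every point of $Y_t$ by less than $2^{-|t|}\eps$, and satisfies $\rho(g_tw,g_t)<2^{-|t|}$ and $\rho(h_tw,h_t)<2^{-|t|}$. Then fix $A_t$. Finally, take $V_t$ so small that its elements move every point of $Y_t\cup A_t$ by less than $\eps$.

For $|t|\le1$ let $g_t=h_t=e$ and $I_t^j=P_t^j=\emptyset$. Now let $t$ be even with $|t|\ge2$, and let $s=t^-$ and $s'=s^-$. Note that $g_s=g_{s'}$. Let $Q_t'$ be the set of those $q\in Q_t$ for which $qV_s\cap V_sq$ meets $C_s$. Define
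\[
I_t^j=g_s^{-1}\bigcup_{s'\prec v\prec t}P_v^j\quad(j=0,2,4,6),\qquad I_t^j=Q_t'P_s^j\quad(j=1,3,5,7).
\]
For even $j$ we have $d(I_t^j,A_{s'})\ge r_j$ by (i), since $g_{s'}A_{s'}\su B_v$ for $v\succ s'$. For odd $j$ we have $d(I_t^j,A_{s'})\ge r_j-\eps$, by (ii) for $s$ and the choice of $V_s$. Choose $w\in W_{s'}$ satisfying \eqref{e:flex} for
\[
A=A_{s'},\qquad P=\bigcup_jI_t^j,\qquad B=g_s^{-1}B_t\cup Q_tA_s.
\]
Put $g_t=g_sw$, $h_t=h_s$, and
\[
P_t^{j+1}=w^{-1}I_t^j\quad(j\text{ even}),\qquad P_t^{j+1}=g_tI_t^j\quad(j\text{ odd}).
\]
Let $P_t^0$ consist of one point at distance at least $r_0$ from $B_t$.

Condition (i) follows from \eqref{e:flex} and \eqref{e:radii}. For (ii), let $j$ be even and $k\in C_t$. Every point of $kA_s$ is within $\eps$ of $Q_tA_s$, so $d(P_t^{j+1},kA_s)\ge cr_j-2\eps\ge r_{j+1}$.

Odd nodes of length at least $3$ are treated symmetrically: interchange $g$ and $h$, and replace $Q_t$, $Q_t'$ and $k$ by their inverses.

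The choice of the $W_t$ ensures that the limits $g_\al$ and $h_\al$ exist and are continuous. Moreover, if $t\su\al$, $|t|\ge2$ and $y\in Y_t$, then summing the later displacements gives
\begin{equation}\label{e:frozen}
d(g_\al y,g_ty)<\eps\ \text{ for even }t,\qquad d(h_\al y,h_ty)<\eps\ \text{ for odd }t.
\end{equation}

\begin{claim}\label{c:pingpong}
Let $x\in g_\al C_\al h_\al^{-1}$, let $v\succ\al|2$ be a node not on $\al$, and let $p\in P_v^j$ with $j\in\{0,2,4,6\}$. Then each of the points $xp$ and $x^{-1}p$ is within $3\eps$ of $P_t^{j+2}$ for some node $t\succ v$ on $\al$.
\end{claim}

To see this, write $x=g_\al kh_\al^{-1}$ with $k\in C_\al$. Let $s$ be the first odd node on $\al$ that is later than $v$, and let $t$ be its child on $\al$. The grandparent of $s$ is earlier than $v$, so $b=h_s^{-1}p$ lies in $P_s^{j+1}$. Choose $q\in Q_t$ with $k\in qV_s\cap V_sq$. As $k\in C_s$, we have $q\in Q_t'$, so $qb\in I_t^{j+1}$ and $g_tqb\in P_t^{j+2}$. By \eqref{e:frozen} and the choice of $V_s$, each of
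\[
d(h_\al^{-1}p,b),\qquad d(kb,qb),\qquad d(g_\al qb,g_tqb)
\]
is less than $\eps$. Hence $d(xp,g_tqb)<3\eps$. The argument for $x^{-1}p$ is symmetric, starting with the first even node on $\al$ that is later than $v$. This proves the claim.

Now let $\al_i$ and $x_i$ be as in (S2). Choose a node $v\su\al_1$ that is later than each $\al_i|2$ and later than every node lying on two of the four branches. Let $p$ be the point of $P_v^0$. Apply Claim \ref{c:pingpong} successively to $x_4^{-1}$, $x_3$, $x_2^{-1}$ and $x_1$. This is possible because each node obtained is later than $v$, so it is not on the next branch. We get a node $t\succ v$ with
\[
d(x_1x_2^{-1}x_3x_4^{-1}p,\,P_t^8)<12\eps<r_8.
\]
On the other hand $p\in B_t$, so $d(p,P_t^8)\ge r_8$ by (i). Therefore \eqref{e:rect} fails.
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Corollary \ref{c:examples}]
None of the listed groups is locally compact, and those in (a) are non-archimedean. We check that the groups in (b) are wide and those in (c) are flexible.

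\smallskip
\emph{TSI and Banach--Lie groups.} Such a group has a neighborhood $U_0$ such that the conjugations by elements of $U_0^8$ are equicontinuous at $e$. Let $W$ be a neighborhood. As the group is not locally compact, there is a neighborhood $V_1$ such that finitely many left translates of $V_1^8$ never cover $W$. Choose $V$ with $u^{-1}Vu\su V_1$ for all $u\in U_0^8$. Then $(FV)^8\su F^8V_1^8$ for every finite $F\su U_0$, so $W\not\su(FV)^8$.

\smallskip
\emph{The group $\Diff^\infty(M)$.} A neighborhood $W$ contains a $C^k$-neighborhood of the identity for some $k\ge1$, so it is unbounded in $C^{k+1}$. If $V$ is bounded in $C^{k+1}$, then so is $(FV)^8$ for every finite $F$, by the chain rule.

\smallskip
\emph{The group $U(\ell_2)$.} Let $X$ be the unit sphere. A neighborhood $W$ contains the pointwise stabilizer of a non-zero finite dimensional subspace $E$. Let $A$ be a finite $\eps$-net in the unit sphere of $E$, so that $d(p,A)\le2d(p,E)+\eps$ for $p\in X$. Given $P$ and $B$, let $E'$ be the orthogonal complement of $E$ in the span of $E\cup P\cup B$. Let $w$ be a unitary involution that fixes $E$ pointwise and interchanges $E'$ with a subspace orthogonal to $E+E'$. Then $d(wp,B)\ge d(p,E)$ for $p\in P$, so $c=1/2$ works.

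\smallskip
\emph{The group $\Aut([0,1],\lambda)$.} Let $X$ be the measure algebra. A neighborhood $W$ contains the pointwise stabilizer of a finite subalgebra $A$. Given $P$ and $B$, identify each atom $a$ of $A$ with a square in such a way that the members of $P\cup B$ meet it in unions of vertical strips. Let $w$ interchange the two coordinates in each square. Write $p_a$ and $b_a$ for the relative measures in $a$ of $p\in P$ and $b\in B$. Then
\[
d(wp,b)=\sum_a\lambda(a)\bigl(p_a(1-b_a)+b_a(1-p_a)\bigr)\ge\sum_a\lambda(a)\min\{p_a,1-p_a\}=d(p,A).
\]

\smallskip
\emph{The group $\Iso(\mathbb U)$.} Let $X=\mathbb U$. A neighborhood $W$ contains the pointwise stabilizer of a non-empty finite set $A$. Given $P$ and $B$, realize in $\mathbb U$ the free amalgam over $A$ of $A\cup P\cup B$ and a copy of it. Extend the map interchanging the two copies to an isometry $w$ of $\mathbb U$. For $p\in P$ and $b\in B$,
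\[
d(w^{\pm1}p,b)=\min_{a\in A}\bigl(d(p,a)+d(a,b)\bigr)\ge d(p,A).
\]

\smallskip
\emph{The group $\Homeo(M)$.} Let $X=C(M,[0,1])$ with the supremum metric and the action $wf=f\circ w^{-1}$. Let $W$ and $\eps$ be given, and put $\eta=\eps/2$. By Bing's theorem \cite{Bi}, every Peano continuum contains finitely many disjoint connected open sets of arbitrarily small diameter whose union is dense. Take such sets $O_i$ in $M$, and remove from them the boundary of $M$. If they are small enough, then $W$ contains every homeomorphism that preserves each $O_i$. Let $o(f)$ be the largest oscillation of $f$ on one of the $O_i$.

Consider the finitely many functions $u$ on $\bigcup_iO_i$ that are constant on each $O_i$ and take values in a fixed finite $\eta$-net of $[0,1]$. For each $u$ choose $f_u\in X$ whose uniform distance from $u$ is within $\eta$ of the infimum of such distances. Let $A$ be the set of these $f_u$. Every $f\in X$ is within $o(f)+\eta$ of some $u$, so by density $d(f,A)\le2o(f)+3\eta$.

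Given $P$ and $B$, choose finite sets $S_i\su O_i$ on which each $f\in P$ attains its oscillation on $O_i$ up to $\eta$. There is a homeomorphism $w$, preserving each $O_i$ and compactly supported in their union, such that all the sets $w(S_i)$ and $w^{-1}(S_i)$ are as small as we wish. In dimension at least $2$, interchange $S_i$ with a disjoint finite subset of $O_i$ of small diameter. In dimension $1$, take compact intervals $J_-<J<J_+$ in $O_i$ with $S_i\su J$ and $J_\pm$ short, and map $J_-$ onto $J$ and $J$ onto $J_+$. So we may assume that the members of $B$ oscillate by less than $\eta$ on each $w^{\pm1}(S_i)$. Then for $f\in P$
\[
d(w^{\pm1}f,B)\ge\tfrac12\bigl(o(f)-2\eta\bigr)\ge\tfrac14d(f,A)-\eps.\qedhere
\]
\end{proof}

\section{Open problems}\label{s:open}

\begin{problem}
Is every compact subset of a non-locally compact CLI Polish group Haar null?
\end{problem}

\begin{problem}
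Does every non-locally compact Polish group have a Sidon system? If not, do the conclusions of Theorem \ref{t:main} still hold in all such groups?
\end{problem}

\begin{problem}
What are the covering number and the uniformity of $\HN(S_\infty)$ and $\HM(S_\infty)$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Bi} R. H. Bing, Partitioning a set, \emph{Bull. Amer. Math. Soc.} \textbf{55} (1949), 1101--1110.

\bibitem{Ch} J. P. R. Christensen, On sets of Haar measure zero in abelian Polish groups, \emph{Israel J. Math.} \textbf{13} (1972), 255--260.

\bibitem{Da} U. B. Darji, On Haar meager sets, \emph{Topology Appl.} \textbf{160} (2013), 2396--2400.

\bibitem{DRVV} M. Dole\v zal, M. Rmoutil, B. Vejnar, V. Vlas\'ak, Haar meager sets revisited, \emph{J. Math. Anal. Appl.} \textbf{440} (2016), 922--939; arXiv:1510.01613.

\bibitem{DV} M. Dole\v zal, V. Vlas\'ak, Haar meager sets, their hulls, and relationship to compact sets, \emph{J. Math. Anal. Appl.} \textbf{446} (2017), 852--863; arXiv:1603.09510.

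\bibitem{Do} R. Dougherty, Examples of non-shy sets, \emph{Fund. Math.} \textbf{144} (1994), 73--88.

\bibitem{EN} M. Elekes, D. Nagy, Haar null and Haar meager sets: a survey and new results, \emph{Bull. Lond. Math. Soc.} \textbf{52} (2020), 561--619; arXiv:1606.06607.

\bibitem{EP} M. Elekes, M. Po\'or, Cardinal invariants of Haar null and Haar meager sets, arXiv:1908.05776.

\bibitem{EV} M. Elekes, Z. Vidny\'anszky, Haar null sets without $G_\delta$ hulls, \emph{Israel J. Math.} \textbf{209} (2015), 199--214; arXiv:1312.7667.

\bibitem{Ga} S. Gao, \emph{Invariant Descriptive Set Theory}, CRC Press, 2009.

\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Ma} M. Malicki, On Polish groups admitting a compatible complete left-invariant metric, \emph{J. Symbolic Logic} \textbf{76} (2011), 437--447.

\bibitem{My} J. Mycielski, Some unsolved problems on the prevalence of ergodicity, instability, and algebraic independence, \emph{Ulam Quarterly} \textbf{1} (1992), 30--37.

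\bibitem{Ne} P. M. Neumann, The structure of finitary permutation groups, \emph{Arch. Math.} \textbf{27} (1976), 3--17.

\bibitem{Ro} C. Rosendal, \emph{Coarse Geometry of Topological Groups}, Cambridge University Press, 2021.

\bibitem{So} S. Solecki, On Haar null sets, \emph{Fund. Math.} \textbf{149} (1996), 205--210.

\end{thebibliography}

\end{document}
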